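\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}\def\hc{\mathcal{C}}\def\hd{\mathcal{D}}
\def\hf{\mathcal{F}}\def\hg{\mathcal{G}}\def\hh{\mathcal{H}}
\def\hi{\mathcal{I}}\def\hl{\mathcal{L}}\def\hn{\mathcal{N}}
\def\hp{\mathcal{P}}\def\hs{\mathcal{S}}\def\hht{\mathcal{T}}
\def\hw{\mathcal{W}}

\begin{document}
\title{\bf\Large Distinct Intersections in Cross-intersecting Families:\\ the Linear Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hf,\hg$ be cross-intersecting families of $k$-subsets of an $n$-set. Frankl and Wang determined the maximum number of distinct sets $F\cap G$ with $F\in\hf$, $G\in\hg$, $F\neq G$, for $n\geq 100k^2$. We prove their theorem for $n\geq 50k$ and show that it fails for $2k<n\leq 5k-10$, so the threshold is of order exactly $k$. If $F=G$ is allowed, we show that the full star is optimal for $n\geq 7k$, confirming their expectation of a linear bound. For a single intersecting family the same holds for $n\geq 5k$, and here the constant $5$ is best possible. The theorem of Frankl, Kiselev and Kupavskii on distinct intersections in one intersecting family is also extended to $n\geq 50k$.
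\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and $\binom{V}{k}$ for the family of $k$-subsets of a set $V$. Put $\binom{n}{\leq i}=\sum_{0\leq j\leq i}\binom{n}{j}$. Binomial coefficients with a negative lower entry are zero. Families $\hf,\hg$ are {\it cross-intersecting} if every member of $\hf$ meets every member of $\hg$, and $\hf$ is {\it intersecting} if this holds with $\hg=\hf$. For $T\subset[n]$ let $\hs_T$ consist of the $k$-subsets of $[n]$ containing $T$. We abbreviate $\{1,4,5\}$ to $145$, and so on. The starting point of the subject is the following theorem, whose uniqueness part is due to Hilton and Milner \cite{HM}.

\medskip
\noindent{\bf Erd\H{o}s--Ko--Rado Theorem (\cite{EKR}).} If $n>2k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then $|\hf|\leq\binom{n-1}{k-1}$, with equality only for a full star $\hs_x$.
\medskip

We count intersections of members rather than the members themselves.

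\begin{defn}
For $\hf,\hg\subset\binom{[n]}{k}$ let
\[
\hf\wedge\hg=\{F\cap G\colon F\in\hf,\ G\in\hg\},\qquad
\hi(\hf,\hg)=\{F\cap G\colon F\in\hf,\ G\in\hg,\ F\neq G\},
\]
and let $\hi(\hf)=\hi(\hf,\hf)$.
\end{defn}

Frankl and Wang \cite{FW} proved that the full star maximizes $|\hf\wedge\hg|$ over cross-intersecting pairs for $n\geq 2k^2+8k$. They announced the range $n>c'k^2/\log k$, and expected $n>ck$ to suffice, both for pairs and for a single family. Our first result confirms this.

\begin{thm}\label{main-1}
Let $\hf,\hg\subset\binom{[n]}{k}$ be cross-intersecting. Suppose that $n\geq 7k$, or that $\hf=\hg$ and $n\geq 5k$. Then
\begin{equation}\label{eq-wedge}
|\hf\wedge\hg|\leq\binom{n-1}{\leq k-1},
\end{equation}
with equality if and only if $\hf=\hg=\hs_x$ for some $x$.
\end{thm}

For $2k\leq n\leq 5k-5$ the inequality fails even with $\hf=\hg$ (Proposition \ref{prop-lower}). So for a single family only four values of $n\geq2k$ remain undecided.

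The extremal families for $\hi$ are not stars. Put
\begin{gather*}
\ha_1=\hs_{12}\cup\hs_{34}\cup\hs_{145}\cup\hs_{236},\qquad
\ha_2=\hs_{13}\cup\hs_{24}\cup\hs_{146}\cup\hs_{235},\\
\ha_3=\hs_{12}\cup\hs_{13}\cup\hs_{23}.
\end{gather*}
We call the sets appearing as subscripts the {\it generators} of these families. A set meets all generators of $\ha_2$ if and only if it contains a generator of $\ha_1$, and vice versa. The family $\ha_3$ is related to itself in the same way.

\begin{prop}\label{prop-count}
Let $n\geq 2k\geq4$. Then $\hi(\ha_1,\ha_2)$ consists of the sets of size at most $k-1$ meeting $[4]$ and the sets of size at most $k-2$ meeting $\{5,6\}$, while $\hi(\ha_3)$ consists of the sets of size at most $k-1$ meeting $[3]$. Hence
\[
|\hi(\ha_1,\ha_2)|=\sum_{t=1}^4\binom{n-t}{\leq k-2}+\sum_{t=5}^6\binom{n-t}{\leq k-3},\qquad
|\hi(\ha_3)|=\sum_{t=1}^3\binom{n-t}{\leq k-2}.
\]
\end{prop}

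\begin{proof}
Let $F\in\ha_1$ and $G\in\ha_2$ contain generators $K$ and $K'$. If $F\cap G$ misses $[4]$, then $K,K'$ are triples meeting in $5$ or $6$, and $|F\cap G|\leq k-2$. Conversely, let $D$ be one of the listed sets, with $z\in D\cap[4]$ or $z\in D\cap\{5,6\}$ respectively. There are generators $K,K'$, of size two or three respectively, with $K\cap K'=\{z\}$. Extend $D\cup K$ and $D\cup K'$ to $k$-sets using distinct new elements. The argument for $\ha_3$ is the same. The formulas count the sets by their least element.
\end{proof}

The main theorem of \cite{FW} says that $\ha_1,\ha_2$ maximize $|\hi(\hf,\hg)|$ for $n\geq100k^2$. We know of no later improvement. Our main result makes the range linear.

\begin{thm}\label{main-2}
Let $k\geq3$, $n\geq50k$, and let $\hf,\hg\subset\binom{[n]}{k}$ be cross-intersecting. Then $|\hi(\hf,\hg)|\leq|\hi(\ha_1,\ha_2)|$. In case of equality, $\hf\subset\ha_1$ and $\hg\subset\ha_2$ after a permutation of $[n]$.
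\end{thm}

The inequality is false for $2k<n\leq5k-10$ (Proposition \ref{prop-lower}). Thus the order of magnitude is optimal, although we do not determine the best constant.

Frankl, Kiselev and Kupavskii \cite{FKK} showed that $\ha_3$ maximizes $|\hi(\hf)|$ over intersecting families for $n\geq50k^2$. Bhanja and Goswami \cite{BG} gave the threshold $k^{3/2+o(1)}$. Our third result improves both.

\begin{thm}\label{main-3}
Let $k\geq3$, $n\geq50k$, and let $\hf\subset\binom{[n]}{k}$ be intersecting. Then $|\hi(\hf)|\leq|\hi(\ha_3)|$. In case of equality, $\hf\subset\ha_3$ after a permutation of $[n]$.
\end{thm}

The bounds on $\hi$ in \cite{BG,FKK,FW} come from counting minimal transversals by a branching process. We use random partitions, random orders and a stability lemma instead.

We finish the introduction with notation and tools. We write $R+x$ for $R\cup\{x\}$, and $\hh(\overline{Q})$ for the family of members of $\hh$ disjoint from $Q$. The largest number of pairwise disjoint members of $\hh$ is $\nu(\hh)$. The shadow $\partial\hh$ consists of the sets obtained by deleting one element from a member of $\hh$.

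For $i<j$, the shift $S_{ij}$ replaces $j$ by $i$ in each member of $\hh$ that contains $j$ but not $i$, unless the new set is already in $\hh$. It preserves $|\hh|$ and does not increase $\nu(\hh)$. Finitely many shifts lead to a {\it shifted} family, that is, one fixed by all shifts (see \cite{F87}).

\begin{prop}[\cite{F13}]\label{prop-shadow}
If $\ell\geq1$ and $\hh\subset\binom{[n]}{\ell}$, then $|\hh|\leq\nu(\hh)|\partial\hh|$.
\end{prop}

\begin{prop}[{\cite[Lemma 3.1]{HLS}}]\label{prop-hls}
Let $\ell\geq1$ and $n\geq t\ell$. If each of $\hl_1,\ldots,\hl_t\subset\binom{[n]}{\ell}$ has more than $(t-1)\binom{n-1}{\ell-1}$ members, then there are pairwise disjoint sets $L_1\in\hl_1,\ldots,L_t\in\hl_t$.
\end{prop}

Next come two standard consequences of the Kruskal--Katona theorem. The second goes back to Bollob\'as and Thomason \cite{BT}.

\begin{prop}
Let $0\leq b\leq t\leq v=|V|$. Suppose that $\hn\subset\binom{V}{b}$ contains all $b$-subsets of all members of $\hp\subset\binom{V}{t}$. Then
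\begin{align}
|\hn|\Big/\binom{w}{b}&\geq\min\left\{1,\ |\hp|\Big/\binom{w}{t}\right\}\quad\text{for every integer } w\geq t,\label{eq-kk}\\
|\hp|\Big/\binom{v}{t}&\leq\left(|\hn|\Big/\binom{v}{b}\right)^{t/b}\quad\text{if } b\geq1.\label{eq-bt}
\end{align}
\end{prop}

\begin{proof}
We may assume $b\geq1$ and $|\hp|=\binom{x}{t}$ for a real $x$ with $t\leq x\leq v$. Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{L} gives $|\hn|\geq\binom{x}{b}$. This settles \eqref{eq-kk} if $x>w$. If $x\leq w$ and $i\leq t$, the factors of $\binom{x}{i}/\binom{w}{i}=\prod_{0\leq h<i}\frac{x-h}{w-h}$ lie in $(0,1]$ and do not increase with $h$. This gives \eqref{eq-kk}, and with $w=v$ it gives \eqref{eq-bt}.
\end{proof}

Our numerical estimates rest on the elementary inequalities
\begin{equation}\label{eq-bin}
\binom{n-t}{i}\geq\binom{n}{i}-t\binom{n}{i-1},\qquad\qquad
\binom{n}{i-1}\leq\frac1{49}\binom{n}{i}\quad\text{if } n\geq50i.
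\end{equation}

\section{All intersections in cross-intersecting families}

This section proves Theorem \ref{main-1}. Here and in Section 3, $\hf,\hg\subset\binom{[n]}{k}$ are cross-intersecting, and
\[
\hh_j=(\hf\wedge\hg)\cap\binom{[n]}{k-j}\qquad(0\leq j<k).
\]
Thus $\hh_0=\hf\cap\hg$ and $\hi(\hf,\hg)=\hh_1\cup\dots\cup\hh_{k-1}$.

The {\it type} of a set $B$ with $|B|\leq n-2k$ is the least $j$ such that $B$ contains a member $F\cap G$ of $\hh_j$. If there is no such $j$, then $B$ has no type. The sets $F\setminus B$ and $G\setminus B$ are disjoint and have size at most $j$. Enlarging them, we fix for each $B$ of type $j$ two disjoint $j$-sets $X_B,Y_B\subset[n]\setminus B$ such that
\begin{equation}\label{eq-xy}
B\cup X_B\text{ contains a member of }\hf,\qquad B\cup Y_B\text{ contains a member of }\hg.
\end{equation}

We begin with a fact about graphs.

\begin{lem}\label{lem-graph}
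Let $\Phi,\Gamma$ be cross-intersecting families of $2$-sets, and let $Q$ be a $4$-set with $\{i\}\in\hi(\Phi,\Gamma)$ for all $i\in Q$. Then each of $\Phi,\Gamma$ contains a perfect matching of $Q$.
\end{lem}

\begin{proof}
For $i\in Q$ choose $f_i\in\Phi$ and $g_i\in\Gamma$ with $f_i\cap g_i=\{i\}$. Suppose that the $f_i$ pairwise intersect. They cover four vertices, so they form a star, with centre $z$ say. Then $f_i=\{z,i\}$ for at least three $i\in Q\setminus\{z\}$. For such an $i$, the edge $g_i$ avoids $z$ and meets all three of these edges, which is impossible. So two of the $f_i$ are disjoint. Their union contains every edge of $\Gamma$, and hence equals $Q$. The statement for $\Gamma$ follows by symmetry.
\end{proof}

Let $m=7$, or let $m=5$ if $\hf=\hg$, and assume $n\geq mk$ and $k\geq2$. Choose uniformly at random an ordered partition $(B_1,\ldots,B_m)$ of $[n]$ into blocks of size $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$. Let $p_j$ be the probability that $B_1$ has type $j$, with $p_j=0$ for $j\geq k$.

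\begin{lem}\label{lem-block}
We have $\sum_{j\geq0}(m-1)^{-j}p_j\leq1/m$. The inequality is strict if $p_j>0$ for some $j\geq1$.
\end{lem}

\begin{proof}
Put $h=(m-1)/2$. If $B_i$ has positive type, let $\sigma_i$ be the number of ways to choose $h$ of the other $2h$ blocks so that their union contains $X_{B_i}$ and misses $Y_{B_i}$. Let $\tau=6$ if $m=5$, and $\tau=30$ if $m=7$. Give $B_i$ weight $1$ if it has type $0$, weight $\sigma_i/\tau$ if it has positive type, and weight $0$ otherwise. We claim that the total weight is always at most $1$.

Consider only indices $i$ of positive weight. Let $P_i$ and $P_i'$ be the sets of indices of the blocks meeting $B_i\cup X_{B_i}$ and $B_i\cup Y_{B_i}$, respectively. Then $P_i\cap P_i'=\{i\}$. By \eqref{eq-xy}, every $P_i$ meets every $P_l'$. If $B_l$ has type $0$, then $P_l=P_l'=\{l\}$, so $l\in P_i\cap P_i'$ for all $i$, and $l$ is the only index of positive weight. So assume that no block has type $0$. Then $|P_i|,|P_i'|\geq2$ and
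\[
\sigma_i=\binom{2h+2-|P_i|-|P_i'|}{h+1-|P_i|}.
\]
Call $i$ {\it small} if $|P_i|=|P_i'|=2$.

\smallskip
{\bf Case 1.} $m=5$.

Here $\sigma_i=2$ for small $i$, and $\sigma_i=1$ otherwise. If at most one index is small, then $\sum\sigma_i\leq6$. Suppose that $i\neq l$ are small. Since $\hf=\hg$, all the sets $P_u,P_u'$ pairwise intersect. So $P_i,P_i',P_l,P_l'$ form an intersecting graph with two vertices of degree at least two, which must be a triangle. Every $P_u$ and every $P_u'$ contains two vertices of this triangle. As $P_u\cap P_u'=\{u\}$, the index $u$ is one of the three vertices. Again $\sum\sigma_i\leq6$.

\smallskip
{\bf Case 2.} $m=7$.

Here $\sigma_i=6$ for small $i$, and $\sigma_i\leq3$ otherwise. Moreover $\sigma_i\leq2$ if $|P_i|,|P_i'|\geq3$. If at most three indices are small, then $\sum\sigma_i\leq3\cdot6+4\cdot3=30$. Otherwise let $Q$ be a set of four small indices. By Lemma \ref{lem-graph}, the $P_i$ include a perfect matching of $Q$, and so do the $P_i'$. Hence $|P_u|,|P_u'|\geq3$ for $u\notin Q$, and $\sum\sigma_i\leq4\cdot6+3\cdot2=30$.

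\smallskip
This proves the claim. By symmetry, the expected weight of $B_1$ is at most $1/m$.

Now condition on all block sizes and on $B_1=B$, where $B$ has type $j\geq1$. Fix $h$ of the other blocks. Let $a$ be their total size and $b$ the total size of the remaining $h$. The probability that their union contains $X_B$ and misses $Y_B$ is
\[
\prod_{0\leq i<j}\frac{(a-i)(b-i)}{(a+b-2i)(a+b-2i-1)}.
\]
A factor exceeds $1/4$ exactly when $(a-b)^2<a+b-2i$. This holds because $i\leq k-2$, so that $(a-b)^2\leq h^2<(m-3)k+4\leq a+b-2i$. The conditional expected weight of $B_1$ therefore exceeds $\binom{2h}{h}4^{-j}/\tau$. This is $4^{-j}$ for $m=5$, and $\frac23\cdot4^{-j}\geq6^{-j}$ for $m=7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
The full star gives equality, and the case $k=1$ is trivial. Let $k\geq2$ and put
\[
e_j=|\hh_j|-\binom{n-1}{k-j-1},\qquad q_j=p_0+\dots+p_j,\qquad \Delta_j=mq_j-1,
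\]
with $e_j=0$ for $j\geq k$. Then \eqref{eq-wedge} says that $\sum e_j\leq0$. Note that $q_j$ is at least the probability that $B_1$ contains a member of $\hh_j$.

Fix $j<k$ and write $i=k-j$. For $k\leq a<n$ let $\pi(a)$ be the proportion of $a$-sets containing a member of $\hh_j$. We use \eqref{eq-kk} with $w=n-1$. If $e_j\leq0$, apply it with $\hp$ the family of complements of members of $\hh_j$ and $b=n-a$. If $e_j>0$, apply it with $\hn=\binom{[n]}{i}\setminus\hh_j$ and $t=a$. In the two cases we obtain, respectively,
\[
\pi(a)\geq\frac an\left(1+\frac{e_j}{\binom{n-1}{i-1}}\right),\qquad
1-\pi(a)\leq\left(1-\frac an\right)\left(1-\frac{e_j}{\binom{n-1}{i}}\right).
\]
Both bounds are linear in $a$, and $|B_1|$ has mean $n/m$. So $\Delta_j\geq e_j/\binom{n-1}{i-1}$ in the first case, and $\Delta_j\geq(m-1)e_j/\binom{n-1}{i}>0$ in the second. Consequently, for $j<k$,
\begin{equation}\label{eq-transfer}
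e_j\leq\Delta_j\binom{n-1}{k-j-1}\ \text{ if }\Delta_j\leq0,\qquad
e_j\leq\frac{\Delta_j}{m-1}\binom{n-1}{k-j}\ \text{ if }\Delta_j>0.
\end{equation}

If all $\Delta_j\leq0$, then all $e_j\leq0$ and \eqref{eq-wedge} holds. Equality forces $e_0=0$. Then the intersecting family $\hf\cap\hg$ is a full star $\hs_x$, and so $\hf=\hg=\hs_x$.

Suppose now that some $\Delta_j$ is positive. The sequence $(\Delta_j)$ is non-decreasing, and $\Delta_0\leq0$ by Lemma \ref{lem-block}. Let $s\leq k-2$ be the last index with $\Delta_s\leq0$. Then $p_{s+1}>0$. Since $\binom{n-1}{i}\geq(m-1)\binom{n-1}{i-1}$ for $i\leq k$, both cases of \eqref{eq-transfer} give
\[
e_j\leq\binom{n-1}{k-s-1}(m-1)^{s-j}\Delta_j .
\]
This also holds for $j\geq k$, where $e_j=0<\Delta_j$. By Lemma \ref{lem-block},
\[
\sum_{j\geq0}(m-1)^{-j}\Delta_j=\frac{m-1}{m-2}\Big(m\sum_{j\geq0}(m-1)^{-j}p_j-1\Big)<0 .
\]
Hence $\sum e_j<0$.
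\end{proof}

\section{Distinct intersections in a cross-intersecting pair}

To prove Theorem \ref{main-2} we show that, for an optimal pair, $\hh_1$ is almost covered by four elements. From these we recover the generators of $\ha_1$ and $\ha_2$. Finally we show that any departure from $\ha_1,\ha_2$ loses more intersections than it gains.

The first bound in the next lemma is \cite[Proposition 2.1]{FW}.

\begin{lem}\label{lem-nu}
We have $\nu(\hh_1)\leq4$. If $\hf=\hg$, then $\nu(\hh_1)\leq3$.
\end{lem}

\begin{proof}
Let $D_1,\ldots,D_t\in\hh_1$ be pairwise disjoint, with $F_i=D_i+x_i\in\hf$, $G_i=D_i+y_i\in\hg$ and $x_i\neq y_i$.

Suppose that $t=5$. Let an element $z$ equal $a$ of the $x_i$ and $b$ of the $y_i$. The number of ordered pairs $i\neq l$ with $z\in F_i\cap G_l$ is at most $ab+a+b$ if $a+b\leq4$, and is $ab$ if $a+b=5$. So it is at most $2(a+b)$, with equality only if $a=b\in\{0,2\}$. The numbers $a+b$ sum to $10$ over all $z$, and there are $20$ ordered pairs. Hence equality holds for every $z$. This is impossible, as $4$ does not divide $10$.

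Let $\hf=\hg$ and $Z_i=\{x_i,y_i\}$. For $i\neq l$ we have $|Z_i\cap D_l|+|Z_l\cap D_i|\geq2$. Otherwise there are distinct $u\in Z_i\setminus D_l$ and $v\in Z_l\setminus D_i$, and $D_i+u$, $D_l+v$ are disjoint members of $\hf$. Summing gives $2\binom t2\leq2t$, so $t\leq3$.
\end{proof}

The lower levels of $\hi(\hf,\hg)$ are controlled by a random order argument in the spirit of Katona \cite{K72,K74}. Let $u_j$ be the number of $(k-1)$-sets of type $j$, so that $u_1=|\hh_1|$.

\begin{lem}\label{lem-order}
Let $k\geq2$, $n\geq50k$ and $N=\binom{n}{k-2}$. Let $c=30$, or $c=15$ if $\hf=\hg$. Then
\[
5u_1+u_2\leq cN\qquad\text{and}\qquad 48\,|\hi(\hf,\hg)|\leq44u_1+cN .
\]
In particular, $|\hi(\hf,\hg)|\leq\frac{49}{8}N$.
\end{lem}

\begin{proof}
Order $[n]$ uniformly at random. Call a $(k-1)$-set $D$ of type $j$ {\it well placed} if it is an interval, all of $X_D$ precedes it, and all of $Y_D$ follows it. This has probability
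\[
\frac{n-k+2}{\binom{n}{k-1}}\cdot\frac1{w_j}=\frac{k-1}{Nw_j},\qquad\text{where }w_j=\frac{(2j+1)!}{j!^2}.
\]
If $D,D'$ are well placed and $D$ lies entirely before $D'$, then $D\cup X_D$ and $D'\cup Y_{D'}$ are disjoint, contrary to \eqref{eq-xy}. So the well placed sets are pairwise intersecting intervals of length $k-1$, and there are at most $k-1$ of them. Taking expectations gives $\sum u_j/w_j\leq N$. If $\hf=\hg$, we may also allow $Y_D$ to precede and $X_D$ to follow $D$, which doubles the probability.

Now $w_1=6$, $w_2=30$ and $w_{j+1}\leq5w_j$. Therefore
\[
5u_1+\sum_{j\geq2}49^{2-j}u_j\leq cN,
\]
which contains the first inequality. By double counting, the proportion of $(k-1)$-sets containing a member of $\hh_j$ is at least $|\hh_j|/\binom{n}{k-j}$. So \eqref{eq-bin} gives
\begin{equation}\label{eq-lym}
|\hh_j|\leq49^{1-j}(u_1+\dots+u_j).
\end{equation}
Summing over $j\geq1$, we get $48\,|\hi(\hf,\hg)|\leq\sum_{j\geq1}49^{2-j}u_j\leq44u_1+cN$. The last assertion follows from $u_1\leq6N$.
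\end{proof}

Next we need stability for families with small matching number. Ellis, Keller and Lifshitz \cite{EKL} proved a result of this kind with unspecified constants. We need explicit constants, uniformly in $\ell/n$. The treatment of shifted families below follows Frankl \cite{F13}.

\begin{lem}\label{lem-stab}
Let $1\leq s\leq4$, $\ell\geq1$, $n\geq50\ell+3$ and $M=\binom{n-s}{\ell-1}$. Suppose that $\hh\subset\binom{[n]}{\ell}$ satisfies
\[
\nu(\hh)\leq s\qquad\text{and}\qquad|\hh|\geq\binom{n}{\ell}-\binom{n-s}{\ell}-\frac M3 .
\]
Then $|\hh(\overline Q)|\leq M/50$ for some $s$-set $Q$.
\end{lem}

\begin{proof}
The case $\ell=1$ is trivial, so let $\ell\geq2$. For every $s$-set $Q$,
\begin{equation}\label{eq-missing}
\text{at most } M/3+|\hh(\overline Q)|\text{ of the $\ell$-sets meeting $Q$ are not in }\hh .
\end{equation}

\begin{claim}\label{cl-1}
If $|Q|=s$ and $|\hh(\overline Q)|\leq M/6$, then $|\hh(\overline Q)|\leq M/50$.
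\end{claim}

For $i\in Q$ let $\varepsilon_i$ be the proportion of $(\ell-1)$-sets $R\subset[n]\setminus Q$ with $R+i\notin\hh$. By \eqref{eq-missing}, $\sum\varepsilon_i\leq1/2$. Put $x=(n-s-\ell+1)/\ell\geq49$ and $t=\lfloor(n-s-\ell)/4\rfloor\geq x(\ell-1)/4$. In $[n]\setminus Q$ choose at random an $\ell$-set $H$ and $t$-sets $W_i$ $(i\in Q)$, all pairwise disjoint. If $H\in\hh$, then some $W_i$ contains no $R$ with $R+i\in\hh$, because $\nu(\hh)\leq s$. By \eqref{eq-bt}, this has probability at most $\sum\varepsilon_i^{x/4}\leq2^{-x/4}$. Since $\binom{n-s}{\ell}=xM$, we get $|\hh(\overline Q)|\leq x2^{-x/4}M<M/50$.

\medskip
Given an $(s+1)$-set $T$ and $i\in T$, write $\hl_i=\{R\in\binom{[n]\setminus T}{\ell-1}\colon R+i\in\hh\}$. As $\nu(\hh)\leq s$, one cannot choose pairwise disjoint sets, one from each $\hl_i$.

\begin{claim}\label{cl-2}
The lemma holds if $\hh$ is shifted.
\end{claim}

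Take $T=[s+1]$ and put $y=|\hh(\overline{[s]})|=|\hl_{s+1}|+|\hh(\overline T)|$. Shiftedness gives $\hl_1\supset\dots\supset\hl_{s+1}\supset\partial(\hh(\overline T))$. So $y\leq5|\hl_{s+1}|$ by Proposition \ref{prop-shadow}.

Choose at random $49$ pairwise disjoint $(\ell-1)$-subsets of $[n]\setminus T$, and let $a_i$ of them lie in $\hl_i$. There is a $t$ with $0\leq t\leq s$ and $a_{s+1-t}\leq t$, since otherwise we could greedily pick disjoint sets from $\hl_{s+1},\ldots,\hl_1$. Then $a_i\leq t\leq4$ for all $i\geq s+1-t$, so
\[
\sum_{1\leq i\leq s}(49-a_i)\geq45t\geq45a_{s+1}.
\]
Taking expectations and using \eqref{eq-missing}, we get $M/3+y\geq45|\hl_{s+1}|\geq9y$. Thus $y\leq M/24$, and Claim \ref{cl-1} applies.

\begin{claim}\label{cl-3}
If the conclusion holds for $S_{ij}(\hh)$, then it holds for $\hh$.
\end{claim}

Let the $s$-set $Q$ work for $S_{ij}(\hh)$. If a set contains both or neither of $i,j$, then the shift does not change the number of members disjoint from it. So either $Q$ works for $\hh$, or $T=Q\cup\{i,j\}$ has $s+1$ elements and $|\hh(\overline T)|\leq M/50$. In the latter case Proposition \ref{prop-hls} gives $z\in T$ with $|\hl_z|\leq s\binom{n-s-2}{\ell-2}\leq4M/49$. At most $M/50+4M/49<M/6$ members of $\hh$ miss $T\setminus\{z\}$, and Claim \ref{cl-1} applies.

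\medskip
Shifts preserve the hypotheses, so Claims \ref{cl-2} and \ref{cl-3} prove the lemma.
\end{proof}

In the rest of this section and in Section 4 we assume $k\geq3$ and $n\geq50k$, and we write
\[
N=\binom{n}{k-2},\qquad N'=\binom{n}{k-3}\leq\frac N{49},\qquad L=\binom{n-5}{k-3}.
\]
A set $K$ of size $2$ or $3$ is {\it heavy} in $\hg$ if more than $6\binom{n}{k-|K|-1}$ members of $\hg$ contain it. For such a $K$, let $\hd_K$ be the family of proper subsets of members of $\hf(\overline K)$. Let $\hn_K$ be the family of $(k-|K|)$-subsets of $[n]\setminus K$ that are disjoint from at least one member of $\hf(\overline K)$. Then
\begin{equation}\label{eq-forbid}
R\cup K\notin\hg\quad\text{for all }R\in\hn_K .
\end{equation}
For sets heavy in $\hf$ we make the same definitions with $\hf$ and $\hg$ exchanged.

The next two lemmas compare the gain $\hd_K$ with the loss $\hn_K$. Comparing gains and losses through the Kruskal--Katona theorem is a familiar way to pass from stability to an exact result; see for example \cite{EKL}.

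\begin{lem}\label{lem-heavy}
If $K$ is heavy in $\hg$, then $|\hd_K|\leq L/35$ and $|\hd_K|\leq|\hn_K|/25$. Moreover, at least half of the members of $\hn_K$ miss $[6]$.
\end{lem}

\begin{proof}
Put $V=[n]\setminus K$, $v=|V|\geq49k$ and $b=k-|K|$. By \eqref{eq-forbid} and \eqref{eq-bin}, $|\hn_K|=\theta\binom{v-6}{b}$ with $\theta<1$. Let $\hp$ be the family of $3k$-subsets of $V$ containing a member of $\hf(\overline K)$. Every $b$-subset of $V$ disjoint from a member of $\hp$ lies in $\hn_K$. Applying \eqref{eq-kk} with $w=v-6$ to the complements in $V$ of the members of $\hp$, we get
\[
|\hp|\leq\theta\binom{v-6}{3k-6}\leq\theta\left(\frac{3k}{v}\right)^6\binom{v}{3k}.
\]
Each member of $\hd_K$ lies in at least $\binom{v-k}{2k}$ members of $\hp$. Each member of $\hp$ contains at most $\binom{3k}{\leq k-1}\leq\binom{3k}{k}$ members of $\hd_K$. Since $\binom{v}{3k}\binom{3k}{k}=\binom vk\binom{v-k}{2k}$, it follows that
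\[
|\hd_K|\leq\theta\left(\frac{3k}{v}\right)^6\binom vk
\leq\theta\left(\frac{3k}{v}\right)^6\cdot\frac92\left(\frac vk\right)^3\binom{v-3}{k-3}
\leq\frac{9\cdot3^6}{2\cdot49^3}\,\theta L\leq\frac{\theta L}{35}.
\]
Also $\binom{v-6}{b}\geq\binom{n-9}{k-3}\geq\frac{40}{49}N'\geq\frac{40}{49}L$ by \eqref{eq-bin}. Both bounds on $|\hd_K|$ follow.

Finally fix $z\in V$. In any $R\in\hn_K$ containing $z$, we can replace $z$ by any of at least $v-2k\geq47k$ elements and stay in $\hn_K$. Each resulting set arises at most $k$ times. So at most $|\hn_K|/47$ members of $\hn_K$ contain $z$, which gives the last assertion.
\end{proof}

\begin{lem}\label{lem-local}
Let $(\ha,\ha')=(\ha_1,\ha_2)$, or let $\ha=\ha'=\ha_3$ and $\hf=\hg$. Suppose that all generators of $\ha$ are heavy in $\hf$ and all generators of $\ha'$ are heavy in $\hg$. If $|\hi(\hf,\hg)|\geq|\hi(\ha,\ha')|$, then $\hf\subset\ha$ and $\hg\subset\ha'$.
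\end{lem}

\begin{proof}
Every member of $\hf\setminus\ha$ misses a generator of $\ha'$, and every member of $\hg\setminus\ha'$ misses a generator of $\ha$. Hence $\hi(\hf,\hg)$ is covered by $\hi(\hf\cap\ha,\hg\cap\ha')$ and the at most eight families $\hd_K$, where $K$ is a generator.

Suppose that the conclusion fails, and choose a generator $K$ with $|\hn_K|$ maximal. Then $\hn_K\neq\emptyset$. By symmetry, let $K$ be a generator of $\ha'$. Let $z$ be its largest element, and let $R\in\hn_K$ miss $[6]$. By Proposition \ref{prop-count}, $R+z\in\hi(\ha,\ha')$.

Consider any representation $R+z=A\cap A'$ with $A\in\ha$ and $A'\in\ha'$. A generator of $\ha$ inside $A$ and a generator of $\ha'$ inside $A'$ have size at most $|K|$ and meet exactly in $z$. For $(\ha_1,\ha_2)$ this forces $A'=R\cup K$. For $\ha_3$ it forces one of $A,A'$ to be $R\cup K$. In both cases \eqref{eq-forbid} shows that $R+z\notin\hi(\hf\cap\ha,\hg\cap\ha')$. Lemma \ref{lem-heavy} now gives the contradiction
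\[
|\hi(\hf,\hg)|\leq|\hi(\ha,\ha')|-\frac12|\hn_K|+\frac8{25}|\hn_K|<|\hi(\ha,\ha')|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Assume that $|\hi(\hf,\hg)|\geq|\hi(\ha_1,\ha_2)|$. By Lemma \ref{lem-local}, it suffices to show that all eight generators are heavy after a permutation of $[n]$.

\smallskip
{\bf Step 1.} {\it Four elements almost cover $\hh_1$.}

Put $M=\binom{n-4}{k-2}$, $E=\binom{n}{k-1}-\binom{n-4}{k-1}=\sum_{t=1}^4\binom{n-t}{k-2}$ and $d=E-u_1$. By \eqref{eq-bin} and Proposition \ref{prop-count},
\[
M\geq N-4N',\qquad E\geq4N-10N',\qquad|\hi(\ha_1,\ha_2)|\geq E+\sum_{t=1}^6\binom{n-t}{k-3}\geq E+5N'.
\]
Lemma \ref{lem-order} gives $48(E+5N')\leq44(E-d)+30N$, so $44d\leq14N-200N'$. Therefore
\begin{equation}\label{eq-d}
d\leq\frac N3-4N'\leq\frac M3,\qquad M-d\geq\frac23N,\qquad u_1\geq\frac{11}3N-6N'\geq\frac72N .
\end{equation}
By Lemmas \ref{lem-nu} and \ref{lem-stab}, we may assume that $|\hh_1(\overline{[4]})|\leq M/50$.

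\smallskip
{\bf Step 2.} {\it The four pairs are heavy.}

By Lemma \ref{lem-order} and \eqref{eq-d}, $u_2\leq30N-5u_1\leq12.5N$. At most $u_2+M/50$ of the $(k-1)$-subsets of $[n]\setminus[4]$ contain a member of $\hh_2$. Double counting gives
\[
|\hh_2(\overline{[4]})|\leq\frac{k-1}{n-k-2}\left(u_2+\frac M{50}\right)\leq\frac{12.52}{49}N<0.26N .
\]
Call a $(k-2)$-set $R\subset[n]\setminus[4]$ {\it good} if $R\notin\hh_2$ and $R+i\in\hh_1$ for all $i\in[4]$. At most $d+M/50$ of the $(k-1)$-sets meeting $[4]$ are not in $\hh_1$. So the number of good sets is at least
\[
M-d-\frac M{50}-0.26N>0.38N>18N'.
\]
For a good $R$, the graphs $\{F\setminus R\colon R\subset F\in\hf\}$ and $\{G\setminus R\colon R\subset G\in\hg\}$ are cross-intersecting, because $R\notin\hh_2$. By Lemma \ref{lem-graph}, each contains one of the three perfect matchings of $[4]$. Hence some perfect matching has both edges heavy in $\hf$, and some perfect matching has both edges heavy in $\hg$.

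These matchings are different. Otherwise we have complementary pairs $K,K'\subset[4]$, heavy in $\hf$ and $\hg$ respectively. Then more than $4N'$ members of $\hf$ meet $[4]$ exactly in $K$, and more than $4N'$ members of $\hg$ meet $[4]$ exactly in $K'$. Proposition \ref{prop-hls} with $t=2$, applied on $[n]\setminus[4]$, gives disjoint members of $\hf$ and $\hg$, a contradiction. So we may assume that $12,34$ are heavy in $\hf$ and $13,24$ are heavy in $\hg$.

\smallskip
{\bf Step 3.} {\it The four triples are heavy.}

As in \cite{FW}, consider
\begin{align*}
\hw_1&=\{F\cap G\colon F\in\hf,\ G\in\hg,\ F\cap[4]=\{1,4\},\ G\cap[4]=\{2,3\}\},\\
\hw_2&=\{F\cap G\colon F\in\hf,\ G\in\hg,\ F\cap[4]=\{2,3\},\ G\cap[4]=\{1,4\}\}.
\end{align*}
Let $F\cap G\in\hi(\hf,\hg)$ miss $[4]$. If $F$ meets both $13$ and $24$, and $G$ meets both $12$ and $34$, then $F\cap G\in\hw_1\cup\hw_2$. Otherwise $F\cap G\in\hd_K$ for one of these four pairs $K$. All members of $\hi(\hf,\hg)$ that meet $[4]$ belong to $\hi(\ha_1,\ha_2)$. So our assumption and Lemma \ref{lem-heavy} give
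\begin{equation}\label{eq-w}
|\hw_1\cup\hw_2|\geq\binom{n-5}{\leq k-3}+\binom{n-6}{\leq k-3}-\frac4{35}L\geq\binom{n-5}{\leq k-3}+\frac{31}{35}L .
\end{equation}

Each $\hw_i$ has the form $\hf'\wedge\hg'$ for cross-intersecting families $\hf',\hg'$ of $(k-2)$-subsets of $[n]\setminus[4]$. Theorem \ref{main-1} gives $|\hw_i|\leq\binom{n-5}{\leq k-3}$, so $|\hw_1|,|\hw_2|\geq\frac{31}{35}L$ by \eqref{eq-w}. By Lemma \ref{lem-order} and \eqref{eq-bin}, at most $\frac{49}{8}\binom{n-4}{k-4}\leq L/7$ members of $\hw_i$ have size less than $k-2$ (for $k=3$ there are none). The other members form the intersecting family $\hc_i=\hf'\cap\hg'$, and $|\hc_i|\geq\frac{26}{35}L>\frac23L$.

Lemma \ref{lem-stab} with $s=1$ gives an element $z_i\notin[4]$ lying in all but at most $L/50$ members of $\hc_i$. If $z_1=z_2$, then $|\hw_1\cup\hw_2|\leq L+\frac2{50}L+\frac27L$, contrary to \eqref{eq-w}. So we may assume $z_1=5$ and $z_2=6$. Then each of $145,236$ lies in more than $L/2$ members of $\hf$, and each of $235,146$ lies in more than $L/2$ members of $\hg$. Since $L\geq44\binom{n}{k-4}$ by \eqref{eq-bin}, all four triples are heavy.
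\end{proof}

\section{Distinct intersections in one intersecting family}

The lemmas of Section 3, applied with $\hg=\hf$, also give the third theorem.

\begin{proof}[Proof of Theorem \ref{main-3}]
Assume that $|\hi(\hf)|\geq|\hi(\ha_3)|$. Put $M=\binom{n-3}{k-2}$, $E=\binom{n}{k-1}-\binom{n-3}{k-1}$ and $d=E-u_1$. By \eqref{eq-bin}, $M\geq0.93N$ and $E\geq3N-6N'\geq2.87N$. As $|\hi(\ha_3)|\geq E$, Lemma \ref{lem-order} with $c=15$ gives $44d\leq15N-4E$. So $d\leq0.08N<M/3$ and $u_1\geq2.79N$. By Lemmas \ref{lem-nu} and \ref{lem-stab}, we may assume that $|\hh_1(\overline{[3]})|\leq M/50$. By \eqref{eq-lym} and Lemma \ref{lem-order},
\[
|\hh_2|\leq\frac{u_1+u_2}{49}\leq\frac{15N-4u_1}{49}<0.08N .
\]
Hence at least $M-d-M/50-|\hh_2|\geq0.75N>6N'$ of the $(k-2)$-sets $R\subset[n]\setminus[3]$ satisfy $R\notin\hh_2$ and $R+i\in\hh_1$ for $i=1,2,3$. For such an $R$ the graph $\{F\setminus R\colon R\subset F\in\hf\}$ is intersecting, and each of $1,2,3$ has degree at least two in it. So it is the triangle on $[3]$. Thus $12,13,23$ are heavy in $\hf$, and $\hf\subset\ha_3$ by Lemma \ref{lem-local}.
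\end{proof}

\section{Lower bounds and further problems}

Frankl, Kiselev and Kupavskii \cite[Section 4]{FKK} remarked that $\ha_3$ beats the full star for $|\hf\wedge\hf|$ when $n<(5-\varepsilon)k$. We make this precise and deduce that Theorem \ref{main-2} meets the same obstruction.

\begin{prop}\label{prop-lower}
{\rm(i)} If $2k\leq n\leq5k-5$, then $|\ha_3\wedge\ha_3|>\binom{n-1}{\leq k-1}$.

{\rm(ii)} If $2k<n\leq5k-10$, then some cross-intersecting $\hf,\hg\subset\binom{[n]}{k}$ satisfy $|\hi(\hf,\hg)|>|\hi(\ha_1,\ha_2)|$.
\end{prop}

\begin{proof}
(i) Put $v=n-3$. We have $|\ha_3|=\binom{n-1}{k-1}+\binom{v}{k-2}-\binom{v}{k-1}$. With Proposition \ref{prop-count} this gives
\[
|\ha_3\wedge\ha_3|-\binom{n-1}{\leq k-1}=3\binom{v}{\leq k-2}-\binom{v}{k-1}.
\]
So we need $\rho_{k-1}>1/3$, where $\rho_a=\binom{v}{\leq a-1}/\binom va$. This ratio decreases as $v$ grows, so we may take $v=5k-8$. We show by induction that $\rho_a>a/(v-2a+3)$ for $1\leq a\leq k-1$. This holds for $\rho_1=1/v$. For $a\geq2$,
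\[
\rho_a=\frac{a}{v-a+1}(1+\rho_{a-1})>\frac{a}{v-a+1}\cdot\frac{v-a+4}{v-2a+5}\geq\frac{a}{v-2a+3},
\]
where the last step is equivalent to $v\geq4a-7$. For $a=k-1$ the bound equals $1/3$.

(ii) By (i) there is an intersecting family $\hht$ of $(k-2)$-subsets of $[n]\setminus[5]$ with $|\hht\wedge\hht|>\binom{n-6}{\leq k-3}$. The families
\begin{align*}
\hf&=\hs_{12}\cup\hs_{34}\cup\hs_{145}\cup\{T\cup\{2,3\}\colon T\in\hht\},\\
\hg&=\hs_{13}\cup\hs_{24}\cup\hs_{235}\cup\{T\cup\{1,4\}\colon T\in\hht\}
\end{align*}
are cross-intersecting. As in Proposition \ref{prop-count}, $\hi(\hf,\hg)$ contains every member of $\hi(\ha_1,\ha_2)$ that meets $[5]$. It also contains $\hht\wedge\hht$, whereas only $\binom{n-6}{\leq k-3}$ members of $\hi(\ha_1,\ha_2)$ miss $[5]$.
\end{proof}

Thus the best constant is $5$ in Theorem \ref{main-1} for a single family. For pairs it lies between $5$ and $7$ in Theorem \ref{main-1}, and between $5$ and $50$ in Theorem \ref{main-2}. We were not able to close these two gaps.

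\begin{prob}
Do the inequalities of Theorems \ref{main-1} and \ref{main-2} hold for all cross-intersecting pairs whenever $n\geq5k$?
\end{prob}

For Theorem \ref{main-1} it would suffice to prove Lemma \ref{lem-block} with $m=5$ without assuming $\hf=\hg$. We also leave open a linear range for the $t$-intersecting theorem of \cite{FW} when $t\geq2$.

\end{document}
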